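# Matrix grammars with two nonterminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix grammars with appearance checking are a classical Turing-complete model of rewriting. Three nonterminals are known to suffice for every recursively enumerable language, and one is known not to. Our main result settles the remaining case: every language generated with two nonterminals is decidable, and in fact belongs to NP. The nonterminal complexity of matrix grammars is therefore exactly three. The proof shows that two-counter machines without control states have effectively semilinear reachability relations, although both counters may be tested for zero. We also determine two related thresholds. Reachability in Petri nets with inhibitor arcs is decidable with two places and undecidable with three. Programmed grammars need exactly three nonterminals, but only two if the empty word is disregarded.

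## 1 Introduction

A matrix grammar is a context-free grammar whose rules are grouped into sequences, called *matrices*, each of which must be applied as a whole [1, 2]. With *appearance checking*, designated rules are skipped when their left-hand side is absent. Throughout, we allow appearance checking and erasing rules, and so matrix grammars generate all recursively enumerable languages.

The *nonterminal complexity* of the model is the least number of nonterminals that suffices for all these languages. Păun proved in 1984 that it is at most six [15]. The bound was lowered to four [8, 3], and then to three by Fernau, Freund, Oswald and Reinhardt [4], who also showed that one nonterminal is too few. To our knowledge the case of two nonterminals has been open since, and recent accounts still give three as the best bound [5, 6]. This paper closes the gap.

**Stateless counter machines.** The numbers of occurrences of two nonterminals behave like two counters, and appearance checking can test each of them for zero. This suggests Turing-completeness, by Minsky's theorem [14]. Indeed, two nonterminals suffice for grammars that have a control graph [4].

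A matrix grammar, however, retains no control state between matrices. Once both counters are large, all matrices are applicable, in any order. For example, a counter machine doubles a number by iterating the update $(-1,2)$ in one state and then $(1,-1)$ in another. Without states the two updates can be mixed, and their sum $(0,1)$ lets the result grow at will. We show that no encoding avoids this difficulty.

**Contribution.** Our main result is the following.

**Theorem 1.** *Every language generated by a matrix grammar with at most two nonterminals belongs to NP. Hence the nonterminal complexity of matrix grammars is exactly three.*

The bound is tight, since one of these languages is NP-complete.

To follow the derivation of a particular word we need machines that do have states, but cannot use them to restrict updates. We call a two-counter machine *homogeneous* if every update that is possible when both counters are large is then possible as a self-loop in every state. Stateless machines are a special case.

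**Theorem 2.** *The reachability relation of a homogeneous two-counter machine is effectively semilinear.*

Petri nets with inhibitor arcs are stateless counter machines whose counters are called places. They show that Theorem 2 does not extend to a third counter.

**Theorem 3.** *Reachability in Petri nets with inhibitor arcs is decidable for two places, and undecidable for a fixed net with three places.*

The same gap between two and three nonterminals was left in [4] for programmed grammars. There the answer depends on the empty word.

**Theorem 4.** *For every recursively enumerable language $L$, a programmed grammar with two nonterminals generates $L\cup\{\varepsilon\}$. No such grammar generates $\{ba^{2^k}b \mid k\in\mathbb N\}$.*

**Open questions.** We do not know whether all matrix languages with two nonterminals are context-sensitive. Our NP bound concerns a fixed grammar, and we do not determine the complexity when the grammar is part of the input. The net of Theorem 3 is nondeterministic, and we leave open the case of deterministic nets with three places.

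**Outline.** Section 2 defines the models. Section 3 derives decidability of membership from Theorem 2, and reduces that theorem to two lemmas. These are proved in Sections 4 and 5, the second by means of a rerouting property established in Section 6. Section 7 proves Theorem 3, and Section 8 treats other kinds of grammars, including Theorem 4. Section 9 sharpens decidability to the NP bound.

**Related research.** Without zero tests, two counters yield semilinear reachability sets [10]. With tests on just one of the two counters, the reachability relation is still semilinear [7, 13]. We use this result as a black box.

The closest work in which both counters are tested is by Jaros, Kamiński, Kądziołka and Lasota [12]. They prove reachability decidable for machines whose updates are invariant under swapping the counters. We use their target pumping technique, in which effects of signs $(-,+)$ and $(+,-)$ are combined into an effect parallel to an axis [12, Section 6]. Our reduction to one counter, and our use of residues to make wrong transitions fail, have counterparts in their Sections 5 and 7. Their theorem does not apply here, because homogeneous machines need not be symmetric.

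The smallest universal nets with inhibitor arcs known to us, in terms of places, are the four-place nets of Ivanov, Pelz and Verlan [11]. Theorem 3 concerns reachability, and we do not adopt their input and output conventions.

## 2 Matrix grammars and homogeneous machines

A *matrix grammar* $G$ has nonterminals $N$, terminals $\Sigma$, a start symbol $S\in N$, and finitely many matrices. A matrix is a nonempty sequence of rules $X\to u$, with $X\in N$ and $u\in(N\cup\Sigma)^*$, some of which are *marked*.

A matrix is applied by processing its rules in order. If $X$ occurs in the current word, the rule $X\to u$ replaces any one occurrence by $u$. Otherwise a marked rule is skipped, while an unmarked rule makes the application impossible. The language $L(G)$ consists of the terminal words obtained from $S$ by applying matrices.

**Machines.** A *two-counter machine* is a triple $\mathcal M=(Q,K,T)$, with a finite set of states $Q$, a *threshold* $K\ge1$, and a finite set of transitions
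$$T\subseteq Q\times\{0,\dots,K\}^2\times\mathbb Z^2\times Q .$$
Configurations are written $q(\mathbf z)$, where $\mathbf z=(x,y)\in\mathbb N^2$. Put $\operatorname{cap}(\mathbf z)=(\min(x,K),\min(y,K))$. A transition $(q,\mathbf g,\mathbf v,q')$, with *guard* $\mathbf g$ and *effect* $\mathbf v$, yields the step
$$q(\mathbf z)\to q'(\mathbf z+\mathbf v)\qquad\text{if } \operatorname{cap}(\mathbf z)=\mathbf g \text{ and } \mathbf z+\mathbf v\in\mathbb N^2 .$$
The *norm* $m$ is the least positive integer that bounds the absolute values of all entries of effects.

The configurations with $y<K$ form the *horizontal wall*, and those with $x<K$ the *vertical wall*. All others are *interior*. Let $V$ be the set of effects of transitions with guard $(K,K)$. The machine is *homogeneous* if
$$(q,(K,K),\mathbf v,q)\in T\qquad\text{for all } q\in Q,\ \mathbf v\in V .$$

A relation on configurations is *effectively semilinear* if, for each pair of states, one can compute a Presburger formula that defines it. Such relations are closed under union, composition and inverse.

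**One tested counter.** A *2-TVASS* is a finite automaton with two counters over $\mathbb N$. Each transition either adds a vector to the counters or tests the first counter for zero. A *linear path scheme* is an expression $\pi_0\gamma_1^*\pi_1\cdots\gamma_k^*\pi_k$, where $\pi_0\gamma_1\pi_1\cdots\gamma_k\pi_k$ is a path of transitions and each $\gamma_i$ is a cycle. Its length is the length of this path.

**Theorem 5** (Leroux and Sutre [13]; for (a) see also [7]).

*(a) The reachability relation of a 2-TVASS is effectively semilinear.*

*(b) Whenever $s\to^*t$ in a 2-TVASS, some run from $s$ to $t$ follows a linear path scheme whose length is polynomial in the number of states and the largest absolute value of an update.*

Part (b) is needed only in Section 9.

A run of a two-counter machine is *one-sided* if it avoids one of the walls. We write $s\leadsto t$ if there is a run from $s$ to $t$ that is one-sided or has at most one step.

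**Lemma 6.** *The relation $\leadsto$ is effectively semilinear.*

*Proof.* Runs that avoid the vertical wall are simulated by a 2-TVASS with counters $(y,x-K)$. We keep the transitions whose guard has first entry $K$. A condition $y=j$ is checked by subtracting $j$, testing for zero and adding $j$ back. The condition $y\ge K$ is checked by subtracting and adding $K$. The other wall is symmetric, and single steps are clearly definable. ∎

## 3 Outline of decidability proof

Fix a matrix grammar $G$ with $N=\{A,B\}$, whose matrices have length at most $\ell$. Fix also a word $w\in\Sigma^*$ of length $n$. For a word $u$, put $\Psi(u)=(|u|_A,|u|_B)$.

**Sketches.** Sentential forms in a derivation of $w$ may be very long, but at most $n$ of their symbols contribute to $w$. We record these symbols in order, and only count the rest.

A *skeleton* is a word over $N\cup\Sigma$ of length at most $n$. A *sketch* $\sigma(\mathbf z)$ consists of a skeleton $\sigma$ and a vector $\mathbf z\ge\Psi(\sigma)$. A rule $X\to u$ can act on $\sigma(\mathbf z)$ in three ways. Below, $\mathbf z'=\mathbf z-\Psi(X)+\Psi(u)$.

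- *Skip.* If the rule is marked and $\mathbf z[X]=0$, the sketch is unchanged.
- *Dead action.* If $\mathbf z[X]>|\sigma|_X$ and $u\in N^*$, the result is $\sigma(\mathbf z')$.
- *Live action.* Let $\sigma=\sigma_1X\sigma_2$, and let $u'$ be a nonempty subsequence of $u$ that contains all its terminal occurrences. If $\sigma'=\sigma_1u'\sigma_2$ has length at most $n$, the result is $\sigma'(\mathbf z')$.

A *step* between sketches consists of successive actions of all the rules of a matrix. Let $\sigma_0=S$ if $n>0$, and $\sigma_0=\varepsilon$ otherwise.

**Lemma 7.** *We have $w\in L(G)$ if and only if $w(0,0)$ is reachable from $\sigma_0(\Psi(S))$.*

*Proof.* In a derivation of $w$, call an occurrence live if it is a terminal or has a terminal descendant. Each sentential form $\xi$ has at most $n$ live occurrences. If they spell $\sigma$, map $\xi$ to $\sigma(\Psi(\xi))$. Every processed rule then becomes one of the three actions.

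Conversely, say that $\sigma(\mathbf z)$ describes $\xi$ if $\Psi(\xi)=\mathbf z$ and $\sigma$ is a subsequence of $\xi$ containing all its terminal occurrences. Every action can be carried out on a described word so that this relation is preserved. A live action rewrites an occurrence in the subsequence, and a dead action rewrites one outside it. The initial sketch describes $S$, and $w(0,0)$ describes only $w$. ∎

**Decomposing a derivation into phases.** The *weight* of a skeleton is its length plus its number of terminals. It is at most $2n$ and never decreases. A step is *quiet* if it preserves the weight. Thus every sequence of steps consists of quiet *phases* separated by at most $2n$ other steps.

In a quiet step, each live action replaces a nonterminal of the skeleton by a single nonterminal. The step therefore preserves the *shape* of the skeleton, by which we mean the word obtained by identifying $A$ with $B$.

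**Lemma 8.** *For each shape, the quiet steps are the steps of a computable homogeneous machine. Its states are the skeletons of that shape, its threshold is $K=n+\ell$, and its norm is bounded in terms of $G$ alone.*

*Proof.* An action lowers a counter by at most one. So if $\mathbf z[X]\ge K$ at the start of a matrix, this counter exceeds $n$ before each rule of the matrix. Hence, given $\sigma$, whether $\sigma(\mathbf z)$ is a sketch that admits a given sequence of actions depends only on $\operatorname{cap}(\mathbf z)$. The sequence determines the effect and the new skeleton. This defines the transitions.

Consider a quiet step from an interior configuration. No rule is skipped, so the effect is the sum of $\Psi(u)-\Psi(X)$ over all rules $X\to u$ of the matrix. None of these rules produces a terminal, as the step is quiet. The same matrix can therefore be applied at every interior configuration using only dead actions. This gives a self-loop with the same effect. ∎

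**Proof of Theorem 1: decidability.** By Lemma 8 and Theorem 2, reachability by quiet steps is effectively semilinear. So is the relation of making at most one step. Reachability between sketches is an alternating composition of $4n+1$ such relations, and Lemma 7 decides whether $w\in L(G)$.

In particular, no undecidable language is generated with two nonterminals. Three nonterminals suffice for every recursively enumerable language [4], so the nonterminal complexity is three. ∎

**Four types of machines.** We turn to Theorem 2. Let $\langle V\rangle$ be the set of finite sums of elements of $V$. We call $V$, and also the machine,

- *reversible*, if $(p,-r)$ and $(-p,r)$ belong to $\langle V\rangle$ for some integers $p,r\ge1$;
- *one-way*, if, possibly after swapping the counters, some nonzero $(\alpha,\beta)\in\mathbb N^2$ satisfies $\beta y-\alpha x\ge0$ for all $(x,y)\in V$;
- *expanding*, if for some integers $\alpha,\beta,D\ge1$ we have $(D,0),(0,D)\in\langle V\rangle$, and $\alpha x+\beta y\ge1$ for all nonzero $(x,y)\in V$;
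- *contracting*, if $-V$ is expanding.

**Lemma 9.** *Every finite set $V\subseteq\mathbb Z^2$ has at least one of these types.*

*Proof.* Let $C$ be the real cone generated by $V$. Every rational point of $C$ has a positive multiple in $\langle V\rangle$. Let $O=\{(x,y)\mid x>0>y\}$.

If $C$ misses $O$, some nonzero linear form is nonnegative on $C$ and nonpositive on $O$. It can be chosen with integer coefficients, and it equals $\beta y-\alpha x$ with $\alpha,\beta\ge0$. So $V$ is one-way. The same holds if $C$ misses $-O$.

Otherwise $\langle V\rangle$ contains vectors $\mathbf u=(-u_1,u_2)$ and $\mathbf v=(v_1,-v_2)$ with all $u_i,v_i>0$.

Suppose that $C$ contains a line. Then $C$ is a line, a half-plane or the plane, and in each case it contains a line of negative rational slope. For a half-plane $\{\mu\ge0\}$ this holds because $\mu(\mathbf u),\mu(\mathbf v)\ge0$ forces the two coefficients of $\mu$ to be nonzero and of equal sign. So $V$ is reversible.

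Suppose finally that $C$ contains no line. Then $\Delta=u_2v_1-u_1v_2\ne0$, and
$$v_2\mathbf u+u_2\mathbf v=(\Delta,0),\qquad v_1\mathbf u+u_1\mathbf v=(0,\Delta).$$
Moreover, some linear form with integer coefficients is positive on $C\setminus\{0\}$. Both its coefficients have the sign of $\Delta$. Thus $V$ is expanding if $\Delta>0$, and contracting if $\Delta<0$. ∎

A type and its witnesses can be found by enumeration. The next two lemmas handle the types.

**Lemma 10.** *The reachability relation of a reversible homogeneous machine is effectively semilinear.*

**Lemma 11.** *For a one-way or expanding homogeneous machine, one can compute $H$ such that $\to^*$ equals the $H$-fold composition $\leadsto^H$.*

**Proof of Theorem 2.** By Lemmas 6, 9, 10 and 11, only contracting machines remain. Reverse all steps of such a machine. Whether a transition can be undone at a configuration depends only on its state and on its counters capped at $K+m$. If both counters are at least $K+m$, then all predecessors are interior. The reversed steps thus form a homogeneous machine with threshold $K+m$ and interior effects $-V$. This machine is expanding, and its reachability relation is the inverse of the original one. ∎

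## 4 Reversible machines: Proof of Lemma 10

The machine can move freely in both directions along $(p,-r)$. We factor out these moves and are left with one counter.

Write both $(p,-r)$ and $(-p,r)$ as sums of at most $e$ elements of $V$, and put $J=K+em$. By homogeneity, $q(\mathbf z)$ and $q(\mathbf z+(p,-r))$ are reachable from each other whenever all their coordinates are at least $J$.

**Classes and heights.** For a number $I$, put $(x,y)\sim_I(x',y')$ if both of the following hold:

- $x=x'$, or else $x,x'\ge I$ and $x\equiv x'\pmod p$;
- $y=y'$, or else $y,y'\ge I$ and $y\equiv y'\pmod r$.

Write $[\mathbf z]$ for the class of $\mathbf z$ under $\sim_J$. Call the classes of $\sim_{J+m}$ *fine*.

Define the *height* $\lambda(x,y)=rx+py$. Every class $F$, of either kind, has a least element $\mathbf z_F$. Either $F$ is a singleton, or
$$\lambda(F)=\lambda(\mathbf z_F)+pr\,\mathbb N. \tag{1}$$

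Put $\theta(q(\mathbf z))=(q,[\mathbf z],\lambda(\mathbf z))$. Configurations with equal images under $\theta$ are reachable from each other. Indeed, if one coordinate is below $J$, they agree on it, and equal heights make them equal. Otherwise they differ by a multiple of $(p,-r)$, and the points between them have both coordinates at least $J$.

**The one-counter automaton.** Its states are the pairs $(q,[\mathbf z])$, and its counter holds the height. For each fine class $F$ and each step $q(\mathbf z_F)\to q'(\mathbf z_F+\mathbf v)$, add a transition from $(q,[\mathbf z_F])$ to $(q',[\mathbf z_F+\mathbf v])$ that adds $\lambda(\mathbf v)$. It requires the counter to equal $\lambda(\mathbf z_F)$ if $F$ is a singleton, and to be at least $\lambda(\mathbf z_F)$ otherwise. We claim that
$$s\to^*t\quad\Longleftrightarrow\quad\theta(s)\to^*\theta(t). \tag{2}$$

All $\mathbf z\in F$ enable the same transitions, and for an enabled effect $\mathbf v$ they satisfy $[\mathbf z]=[\mathbf z_F]$ and $[\mathbf z+\mathbf v]=[\mathbf z_F+\mathbf v]$. So $\theta$ maps steps to steps, which proves one direction.

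Conversely, suppose that the transition above is taken from $\theta(q(\mathbf z))$. Since $[\mathbf z]=[\mathbf z_F]$, the two heights are congruent modulo $pr$. By the condition on the counter and by (1), some $\mathbf z'\in F$ has the same height as $\mathbf z$. Then $q(\mathbf z)\to^*q(\mathbf z')\to q'(\mathbf z'+\mathbf v)$, and $\theta$ maps the last configuration to the one the automaton reaches. By induction, $\theta(s)\to^*\theta(t)$ gives $s\to^*t'$ with $\theta(t')=\theta(t)$, and hence $s\to^*t$.

The conditions on the counter are implemented as in Lemma 6, so the automaton is a 2-TVASS with an unused second counter. As $\theta$ is Presburger definable, the lemma follows from (2) and Theorem 5(a). ∎

## 5 Bounding the crossings: Proof of Lemma 11

We shall choose a number $b\ge K+m$. The *box* consists of the configurations with $x,y<b$, and a run is *far* if it avoids the box.

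It suffices to find $h$ such that $s\to^*t$ always implies
$$s=s_0\leadsto^h s_1\leadsto^h\cdots\leadsto^h s_k=t\qquad\text{with } s_1,\dots,s_{k-1}\text{ in the box}. \tag{3}$$
After removing repeated box configurations, we may then take $H=h(|Q|b^2+1)$.

Cut a given run at all its visits to the box. Apart from its first and last step, each piece is far.

A *crossing* is a far run that starts in one wall, ends in the other, and is interior in between. Since $b\ge K+m$, every crossing contains an interior configuration. A far run that contains no crossing is one-sided. Successive crossings of a far run go in opposite directions.

**Case 1: The machine is one-way.** Take $b=K+m$. Along a crossing from the vertical to the horizontal wall, $x$ would grow by more than $m$ and $y$ would fall by more than $m$. So $\beta y-\alpha x$ would fall by more than $(\alpha+\beta)m$. But only the first step of a crossing can lower this quantity, and by at most $(\alpha+\beta)m$.

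There is therefore no crossing in this direction, and a far run has at most one crossing. Cutting at an interior configuration of that crossing leaves two one-sided runs. This gives (3) with $h=4$.

**Case 2: The machine is expanding.** Write $(D,0)$ and $(0,D)$ as sums of at most $e$ elements of $V$, and put $J=K+em$. Homogeneity gives the pumping property
$$q(x,y)\to^*q(x+iD,\,y+jD)\ \text{ by an interior run},\qquad\text{for } x,y\ge J \text{ and } i,j\in\mathbb N. \tag{4}$$

Now let the *height* be $\lambda(x,y)=\alpha x+\beta y$. Any step changes it by at most $\Lambda=(\alpha+\beta)m$. An *interior step*, that is, a step from an interior configuration, raises it by at least one unless its effect is zero. Put
$$W=|Q|K,\qquad c=mW(1+\Lambda),\qquad f=|Q|JD,$$
$$b=J+m(W\Lambda+2)+2mf+cD. \tag{5}$$

The *checkpoint* of a crossing that starts in the horizontal wall is its first configuration with $y\ge J$. There $y<J+m\le b$, and hence $x\ge b$, because the run is far. Checkpoints of crossings in the other direction are defined symmetrically.

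The checkpoints cut a far run into parts that contain no complete crossing, and so are one-sided. A part between two consecutive checkpoints is a *segment*. It is *rising* if its target is strictly higher than its source.

**Lemma 12** (Rerouting)**.** *If a segment from $s$ to $t$ is not rising, then $s\leadsto u\leadsto t$ for some configuration $u$ in the box.*

We prove this in the next section. Apply it to every segment that is not rising, and treat the configurations $u$ as additional cut points. Consecutive cut points are now joined by the following five parts, each possibly empty: a single step, a one-sided run, a chain of rising segments, a one-sided run, and a single step.

It remains to shorten the chain. The *kind* of a checkpoint consists of the direction of its crossing, its state, the value of its smaller counter, and the residue of its larger counter modulo $D$. There are at most $\kappa=2|Q|mD$ kinds.

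Suppose that $t$ precedes $t'$ in the chain and both have the same kind. Since $t'$ is higher, it is obtained from $t$ by adding a positive multiple of $D$ to one counter. So $t\leadsto t'$ by (4).

Starting at the first checkpoint, jump to the last checkpoint of the same kind, follow the next segment if there is one, and repeat. No kind is handled twice, so the ends of the chain are related by $\leadsto^{2\kappa}$. This gives (3) with $h=2\kappa+4$. ∎

## 6 Rerouting: Proof of Lemma 12

A crossing gains a lot of height, so a segment that is not rising must lose height along a wall. We extract a short cycle responsible for this loss and iterate it until we reach the box. We then rejoin the segment by pumping.

By symmetry, assume that $s$ lies on a crossing towards the horizontal wall. The segment then avoids the vertical wall. Consequently any part of it can be replayed from another configuration with the same state and the same $y$, provided that $x$ stays at least $K$.

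**Finding a descending cycle.** Let $s_0,\dots,s_k$ be the visits of the segment to the horizontal wall. Between $s$ and $s_0$, the counter $x$ grows from below $J+m$ to at least $b$. By (5), this takes more than $W\Lambda$ interior steps of nonzero effect, so $\lambda(s_0)>\lambda(s)+W\Lambda$. All steps from $s_k$ to $t$ except the first are interior, so $\lambda(t)\ge\lambda(s_k)-\Lambda$. As $\lambda(t)\le\lambda(s)$, we obtain
$$\lambda(s_k)-\lambda(s_0)<-(W-1)\Lambda. \tag{6}$$

The *profile* of $s_i$ consists of its state and its value of $y$. There are at most $W$ profiles. Regard the part from $s_{i-1}$ to $s_i$ as an edge between their profiles, weighted by its change of height. An edge consists of one step from the wall, followed by interior steps. If $g$ of the interior steps have nonzero effect, the edge has weight at least $g-\Lambda$.

The edges form a walk, which decomposes into a simple path and simple cycles. The path has weight at least $-(W-1)\Lambda$. By (6), one of the cycles has negative weight. Let $\gamma$ be its sequence of transitions.

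This cycle has at most $W$ edges. As its weight is negative, it has fewer than $W\Lambda$ interior steps of nonzero effect, and so fewer than $W(1+\Lambda)$ steps of nonzero effect in all. Thus $x$ stays within $c$ of its initial value along $\gamma$. Since $\gamma$ restores $y$ and lowers the height, its effect is $(-d,0)$ with $1\le d\le c$.

**Finding a short exit.** Let $s_i$ be a visit with the profile at which $\gamma$ starts. Let $t'=q'(x',y')$ be the first configuration after $s_i$ with $y'\ge J$. It exists, because $t$ satisfies this inequality. We have $y'<J+m\le b$, and hence $x'\ge b$.

In the part from $s_i$ to $t'$, repeatedly delete the transitions between two positions that agree on the state, on $y$, and on $x$ modulo $D$. All positions but the last have $y<J$, so we are left with a sequence $\pi$ of at most $f$ transitions. It leads to the same state and the same $y$ as the original part, and its effect on $x$ is the same modulo $D$.

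**The new run.** Follow the segment up to $s_i$, where $x\ge b$. Execute $\gamma^D$ repeatedly, as long as $x\ge J+mf+cD$. Each execution lowers $x$ by $dD$, and never takes it more than $cD$ below its starting value. We therefore stop at the profile of $s_i$, with $x$ unchanged modulo $D$ and
$$J+mf\le x<J+mf+cD .$$
Now execute $\pi$. This keeps $x\ge J$ and leads to $u=q'(x'',y')$, where
$$J\le x''<J+2mf+cD\le b\le x',\qquad x''\equiv x'\pmod D .$$
So $u$ is in the box, and (4) gives an interior run from $u$ to $t'$. From $t'$ we follow the segment to $t$. The whole new run avoids the vertical wall, and hence $s\leadsto u\leadsto t$. ∎

## 7 Undecidability for three places

A *Petri net with inhibitor arcs* on $d$ places has finitely many transitions. Each is given by vectors $\mathbf{pre},\mathbf{post}\in\mathbb N^d$ and a set of *inhibiting* places. It is enabled at a marking $\mathbf z\in\mathbb N^d$ if $\mathbf z\ge\mathbf{pre}$ and its inhibiting places are empty. It then leads to $\mathbf z-\mathbf{pre}+\mathbf{post}$. A transition can require a place to be nonempty by consuming and returning a token.

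**Proof of Theorem 3.** A net with two places is a two-counter machine with one state, so decidability follows from Theorem 2.

With three places, the set of nonempty places can select among four ways of transferring tokens. We first describe programs built from such transfers, and then simulate them by a net.

**Transfer programs.** A program has one register $n\in\mathbb N$ and states $1,\dots,M-1$. Each state has a *location* in $\{1,2,3\}$. Put $\rho_{12}=6$ and $\rho_{21}=1/6$, and $\rho_{ij}=1$ for the other pairs $i\ne j$. Each instruction leads from one state to another and has one of three forms, where $t,t'\in\mathbb N$ are constants.

| Instruction | Locations | Condition | New value |
|---|---|---|---|
| move | $i$ to $j\neq i$ | $\rho_{ij}(n-t)\in\mathbb N$ | $\rho_{ij}(n-t)+t'$ |
| double | $1$ to $3$ | $2$ divides $n$ | $2n+1$ |
| halve | $2$ to $3$ | $4$ divides $n$ | $n/2+1$ |

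Starting and ending at location 3, a program can add or subtract a constant by visiting location 1. It can multiply by 6, or divide exactly by 6, by going round the three locations. Using the last two instructions and then subtracting 1, it can double an even number and halve a multiple of 4.

Represent the counters $(a,b)$ of a Minsky machine by $n=2^{a+1}3^b$. Its operations are simulated as follows.

- To increment $a$, multiply by 2. To decrement it, divide by 2.
- To increment $b$, multiply by 6 and divide by 2. To decrement it, multiply by 2 and divide by 6.
- To test $a=0$, check $n\equiv2\pmod4$ by the sequence $-2,\ \div2,\ \times2,\ +2$.
- To test $b=0$, choose $t\in\{2,4\}$ and apply $-t,\ \div6,\ \times6,\ +t$.

A decrement of an empty counter blocks. Take a Minsky machine with an undecidable halting set [14] that empties its counters before halting. We obtain a fixed program with undecidable reachability.

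**The net.** A state $q$ with location $i$ and register value $n$ is encoded by $Mn+q$ tokens on place $i$ and none elsewhere. There are eight *transfer transitions*, which also need enough tokens for their effect.

| Effects | Required nonempty | Inhibiting |
|---|---|---|
| $\pm M(1,-6,0)$ | $1,2$ | $3$ |
| $\pm M(1,0,-1)$ | $1,3$ | $2$ |
| $\pm M(0,1,-1)$ | $2,3$ | $1$ |
| $\pm M(2,-4,0)$ | $1,2,3$ | none |

Each instruction from $q$ to $q'$ contributes an *entry transition*, inhibited by the two places other than the location of $q$.

- For a move, it takes $Mt+q$ tokens from place $i$ and puts $Mt'+q'$ on place $j$.
- For double, it takes $q$ tokens from place 1, and puts $M$ on place 2 and $q'$ on place 3.
- For halve, it takes $q$ tokens from place 2, and puts $M$ on place 1 and $q'$ on place 3.

Call a marking *axial* if exactly one place is nonempty.

**Claim 13.** *From the encoding of a program configuration $(q_0,n)$, the possible next axial markings are exactly the encodings of its successors.*

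*Proof.* Entry transitions are enabled only at axial markings, and transfers only at other markings. So the net fires the entry transition of some instruction from $q$ to $q'$, followed by transfers. Transfers preserve all residues modulo $M$.

After the entry of a move, only transfers between $i$ and $j$ are enabled. Place $j$ has residue $q'\ne0$ and never becomes empty. Place $i$ has residue $q_0-q$, so it can become empty only if $q_0=q$. In that case it starts with $M(n-t)$ tokens, and can be emptied exactly when $\rho_{ij}(n-t)\in\mathbb N$. Place $j$ then holds $M(\rho_{ij}(n-t)+t')+q'$ tokens.

After the entry of double, the marking is $(Mn+q_0-q,\,M,\,q')$. Until place 1 is empty, only the last pair of transfers is enabled, because place 2 always holds an odd multiple of $M$. Place 1 can be emptied exactly when $q_0=q$ and $n$ is even, and this gives $(0,M(2n+1),q')$. From there only transfers between places 2 and 3 are enabled, and place 3 never becomes empty. The next axial marking is $(0,0,M(2n+1)+q')$.

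For halve, it is place 1 that holds an odd multiple of $M$. Place 2 can be emptied exactly when $q_0=q$ and 4 divides $n$, and this gives $(M(n/2+1),0,q')$. The next axial marking is $(0,0,M(n/2+1)+q')$. ∎

By the claim, reachability between encodings coincides with reachability in the program. This proves Theorem 3. ∎

## 8 Variants

**Forbidden symbols.** In a *matrix forbidding grammar of degree one*, no rule is skipped, but a rule may require one specified symbol to be absent. Three nonterminals suffice for all recursively enumerable languages [6, Theorem 5]. This bound is optimal too.

On sketches, absence of a nonterminal is a zero test, and absence of a terminal is determined by the shape. So Lemma 7 carries over. A matrix that forbids a nonterminal cannot be applied at an interior configuration, and conditions on terminals hold for all skeletons of a shape or for none. So Lemma 8 carries over as well, and the languages generated with two nonterminals are decidable.

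**Programmed grammars.** A programmed grammar [16, 2] is a finite set of labelled rules $X\to u$, each with a *success* set and a *failure* set of labels. If $X$ occurs, one occurrence is rewritten and the next rule is chosen from the success set. Otherwise the word is unchanged and the next rule is chosen from the failure set. A derivation starts from $S$ at an arbitrary rule, and any terminal word it reaches is generated. These grammars thus have control states, but no initial or final ones.

**Proof of Theorem 4: lower bound.** Suppose that a grammar with nonterminals $S,B$ generates $L=\{ba^{2^k}b\mid k\in\mathbb N\}$. Let $L'\subseteq L$ consist of the words with a derivation in which $S$ is absent after the first step. A one-counter automaton can follow such derivations, counting the occurrences of $B$ and emitting the terminals produced. By Parikh's theorem, the set of lengths of words in $L'$ is semilinear. We obtain a contradiction by showing $L'=L$.

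Take a derivation of $w\in L$, stopped at its first terminal word. Consider its last word that contains $S$. The next step rewrites the only $S$ into a word $u$ without $S$. Afterwards all rules for $S$ fail, and all rules for $B$ succeed.

Success and failure depend only on numbers of occurrences. We may therefore keep this sequence of rules but rewrite descendants of $u$ first, until $u$ has become a terminal word $v$. The same steps derive $v$ from $S$, so $v\in L'$. The complete modified derivation yields a word of $L$ of length $|w|$, which must be $w$. Thus $v$ is a factor of $w$. No word of $L$ is a proper factor of another, so $w=v\in L'$. ∎

**Proof of Theorem 4: upper bound.** Simulating two counters by two nonterminals under a control graph is due to [4]. We add guards that make a start at the wrong rule harmless.

Let $L$ be the set of outputs of a nondeterministic Minsky machine with counters $x,y$. We may assume that it starts and halts with both counters zero, and prints only when $x=0$. Indeed, Minsky's simulation of many counters [14] has $x=0$ between simulated instructions.

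The start symbol is $A$. Output $v$ and counters $(x,y)$ are represented by the words $v\xi$ with $\xi\in\{A,B\}^*$ and $\Psi(\xi)=(x+1,y+2)$. Each instruction becomes a block of rules, and blocks are linked as in the machine. An initial rule $A\to ABB$, which is no rule's successor, leads to the initial blocks.

Failure sets are empty, except at loop heads and in the test "no $X$". This test is the rule $X\to X$ with an empty success set. Every block begins with the *guard*
$$A\to A;\quad B\to A;\quad B\to A;\quad A\to B;\quad A\to B .$$
The guard preserves $\Psi$, and is passed exactly when $\Psi\ge(1,2)$. It is followed by a body.

| Instruction | Body |
|---|---|
| increment $x$ | $A\to AA$ |
| increment $y$ | $A\to AB$ |
| decrement $x$ | $A\to\varepsilon$ |
| decrement $y$ | $B\to\varepsilon$ |
| test $x=0$ | $A\to B$; no $A$; $B\to A$ |
| test $y=0$ | $B\to A$ twice; no $B$; $A\to B$ twice |
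| print $a$ | $A\to aA$; while $B\to\varepsilon$ succeeds, apply $A\to AA$; repeat $A\to B$ until it fails; $B\to A$ |
| halt | $A\to\varepsilon$; $B\to\varepsilon$; $B\to\varepsilon$, the last rule being its own successor |

An illegal decrement is caught by the next guard. When a letter is printed, there is a single $A$. The first loop then erases every $B$ and creates as many copies of $A$ to the right of the new letter. The remaining rules restore the counts. So the representation is preserved, and a terminal word arises only at the end of a halt block. Derivations that start at the initial rule therefore generate exactly $L$.

Now let a derivation start from $A$ at a rule inside a block. At the end of that block it has at most two nonterminals. It cannot pass the next guard, whose rules all preserve the number of nonterminals. If it prints a letter before that, it never reaches a terminal word, because the print body keeps at least one nonterminal. So such derivations generate at most $\varepsilon$. Starting at the rule $A\to\varepsilon$ of a halt block does generate $\varepsilon$. ∎

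Three nonterminals suffice for programmed grammars [3, 4], and with one nonterminal all sets of lengths are semilinear. Their nonterminal complexity is thus three, or two if languages are compared up to the empty word.

## 9 Complexity bound for Theorem 1

Say that a family of relations has *short formulas* if a nondeterministic polynomial-time algorithm outputs existential Presburger formulas whose disjunction, over all its branches, defines the relation. This property is preserved by unions, by inverses, and by compositions of polynomial length, where the intermediate states are guessed. Recall that satisfiability of existential Presburger formulas is in NP.

**Bound for Theorem 2.**

**Claim 14.** *For each fixed $m$, the reachability relations of homogeneous machines of norm at most $m$ have short formulas, with time polynomial in $|Q|+K$.*

*Proof.* Consider first a 2-TVASS with updates written in unary. By Theorem 5(b), we may guess a linear path scheme of polynomial length. Introduce a variable for the number of iterations of each cycle. State that each connecting path is executable, and that each cycle is either not iterated or has executable first and last iterations. This suffices, since the counter values at a given position of the cycle form an arithmetic progression. So 2-TVASS reachability has short formulas. By the proof of Lemma 6, so does $\leadsto$.

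For fixed $m$ there are finitely many sets $V$, so the witnesses $p,r,\alpha,\beta,D,e$ are bounded by a constant. The automaton of Section 4 then has polynomial size in unary, and $\theta$ has short formulas. The numbers $b$, $h$ and $H$ of Section 5 are polynomial in $|Q|+K$. Reversing a machine raises its threshold only by $m$. This covers all four types. ∎

**Bound for Lemma 8.** Fix $G$. The machine of Lemma 8 may have exponentially many states, but we can merge them once the last skeleton of a phase is known.

**Claim 15.** *For skeletons $\sigma,\tau$ of the same shape, the set of pairs $(\mathbf z,\mathbf z')$ such that $\sigma(\mathbf z)$ reaches $\tau(\mathbf z')$ by quiet steps has short formulas, with time polynomial in $n$.*

*Proof.* Consider the permutations of nonterminal positions that leave the word $\tau$ unchanged. They map quiet steps to quiet steps, because a quiet step only relabels positions. The orbit of a skeleton is determined by two numbers: how many $A$-positions of $\tau$ it labels $B$, and how many $B$-positions of $\tau$ it labels $A$. So there are at most $(n+1)^2$ orbits, and $\tau$ is alone in its orbit.

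Merging each orbit into one state gives a homogeneous machine. Its runs lift to the original machine from any representative, so reachability of $\tau(\mathbf z')$ is preserved. Its transitions can be computed from one representative per orbit and one vector per guard, by trying the $O((n+1)^\ell)$ sequences of actions. Now apply Claim 14. ∎

**Proof of Theorem 1: membership in NP.** Given $w$, guess the first and last skeleton of each of at most $2n+1$ phases. For each step between phases, guess a guard and a sequence of actions, and check them directly. Produce a formula for each phase by Claim 15. Conjoin these formulas with the guards and effects of the connecting steps, and with the initial and final values from Lemma 7. The result has polynomial size, and it is satisfiable on some branch exactly when $w\in L(G)$. ∎

**Lower bound.** Take the start symbol $A$, no marked rules, and the matrices
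$$(A\to A\#B),\qquad(A\to\varepsilon),\qquad(B\to\varepsilon),\qquad(A\to sA,\ B\to sB)\ \text{ for } s\in\{a,b,c\}.$$
This grammar generates the words $u\#u_1\#\cdots\#u_k$ in which $u$ is a shuffle of $u_1,\dots,u_k$. Shuffle problems of this kind are NP-hard [17], and we recall a reduction from 3-Partition, which is NP-hard for unary input [9].

Given numbers $n_1,\dots,n_{3k}$ and a target sum $t$, take $u=(a^3b^tc^3)^k$ and $u_i=ab^{n_i}c$. In any shuffle, the first three letters $c$ must end the three words begun by the first three letters $a$. The first block of $u$ therefore consists of exactly these three words. By induction, $u$ is a shuffle of the $u_i$ if and only if the numbers split into triples of sum $t$. Hence some matrix language with two nonterminals is NP-complete.
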